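\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{{\mathbb F}_q}
\newcommand{\qb}[2]{\binom{#1}{#2}_q}
\newcommand{\sect}[1]{\vspace{0.5cm}\par{\bf #1}}

\begin{document}
\title{A Determinant for the Derangement Characters of $GL(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Gnedin and Kerov decomposed into irreducibles the permutation
character of $GL(n,q)$ on $k$-tuples of independent vectors, and with it the
Thoma characters. We derive their formula from one count of orbits and one row
reduction of a determinant, without Pieri's rule or symmetric functions. The
same determinant gives short proofs of their two theorems on extreme
derangement characters and settles their unipotent conjecture.

\sect{1 Introduction.}
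Write $G_n=GL(n,q)$, and let $r(g)$ be the dimension of the fixed space of
$g\in G_n$. The group acts on the set $Y_k^{(n)}$ of injective linear maps
$\F^k\to\F^n$, with permutation character
\begin{equation}\label{psi}
\psi_k^{(n)}(g)=(q^r-1)(q^r-q)\cdots(q^r-q^{k-1}),\qquad r=r(g).
\end{equation}
The action on all linear maps affords the {\it Thoma character}
$\sigma_k^{(n)}(g)=q^{k\,r(g)}$. Sorting the maps by their kernels gives
\begin{equation}\label{sigma}
\sigma_k^{(n)}=\sum_{i}\qb{k}{i}\psi_i^{(n)},
\end{equation}
where $\qb{k}{i}$ is the number of $i$-dimensional subspaces of $\F^k$.

Thoma characters occur in the classification of the characters of
$GL(\infty,q)$ \cite{Sk}. This led Gnedin and Kerov \cite{GK} to study
{\it derangement characters}, the positive definite functions of $r(g)$. Their
main result \cite[Theorem 7]{GK} is the decomposition of $\psi_k^{(n)}$, hence
of $\sigma_k^{(n)}$, into irreducibles. The multiplicities are sums over
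horizontal strips. Their proof induces in stages, splits the regular character
of $G_k$, and quotes Pieri's rule for unipotent characters, which is where the
strips come from. Ernst and Schmidt take the same route in
\cite[Lemma 2.5]{ES1}, and in \cite[Section 7]{ES2} they connect the case
$k\le n/2$ with orthogonal polynomials. The same representations are studied
in \cite{GH}.

The proof in \cite{GK} is brief if Pieri's rule is granted, but that rule
carries all the combinatorics of the answer and is imported from the theory of
Schur functions. Our simplification is to dispense with it. We quote only the
parametrization of the irreducible characters, which is needed to state the
theorem and is recalled in Section 2. In Section 3 we collect the
multiplicities for all $k$ into one polynomial, and see by counting orbits that
it is multiplicative. For a unipotent character the polynomial is therefore a
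determinant, and in Section 4 the theorem follows on subtracting adjacent rows.

The remaining sections are applications of this determinant. In Section 5 a
single substitution yields the character with no unipotent part
\cite[Theorem 17]{GK}, originally obtained from an identity of Kirillov for
Kostka--Foulkes polynomials, by way of the principal specialization of Schur
functions and the $q$-hook formula. In Section 6 expansion along a column gives
the stable characters \cite[Theorem 20]{GK}. In Section 7 a relation among
three minors proves the unipotent conjecture of \cite{GK}, of which we know no
earlier proof.

\sect{2 Blocks of irreducible characters.}
Let $\F^n=V_1\oplus V_2$ with $\dim V_i=n_i$. The stabilizer $P$ of $V_1$ maps
onto $G_{n_1}\times G_{n_2}$; call the kernel $U$. The {\it parabolic product}
$f_1\circ f_2$ of class functions on $G_{n_1}$ and $G_{n_2}$ is obtained by
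lifting $f_1\otimes f_2$ to $P$ and inducing to $G_n$. It makes the direct sum
of the spaces of class functions on $G_0,G_1,\ldots$ a commutative ring. An
irreducible character of $G_n$, $n\ge1$, is {\it cuspidal} if its
representation has no nonzero $U$-fixed vector whenever $n_1,n_2>0$. The unit
character $e$ of $G_1$ is an example. Call an irreducible character
{\it $e$-free} if it is a constituent of a product, possibly empty, of cuspidal
characters other than $e$.

Let $(m)_e$ be the unit character of $G_m$, and $(m)_e=0$ for $m<0$. Following
Steinberg \cite{St}, the {\it unipotent character} attached to a Young diagram
$\lambda$ with at most $\ell$ rows is defined by
\begin{equation}\label{st}
(\lambda)_e=\det\big((\lambda_i-i+j)_e\big)_{i,j=1}^{\ell},
\end{equation}
the determinant being expanded with the product $\circ$. It does not depend on
$\ell$. By Green's classification (\cite{Gr}, see \cite[\S9]{Ze}), the
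irreducible characters of $G_n$ are, without repetition,
\begin{equation}\label{chi}
\chi=(\lambda)_e\circ\theta,\qquad |\lambda|\le n,\quad
\theta\ \text{an $e$-free character of }G_{n-|\lambda|}.
\end{equation}
As in \cite{GK}, those with the same $\lambda$ are gathered into the {\it block}
$$[\lambda]_n=\sum_\theta\dim\theta\cdot(\lambda)_e\circ\theta .$$

\sect{3 The polynomial $W(f)$.}
Put $m_q!=(1-q)(1-q^2)\cdots(1-q^m)$ and
$$a_m=\frac{z^m}{m_q!},\qquad b_m=a_0+a_1+\cdots+a_m,$$
with $a_m=b_m=0$ for $m<0$. Note that $a_ia_{k-i}=\qb{k}{i}a_k$. For a class
function $f$ on $G_n$ define
$$W(f)=\sum_{k=0}^n\langle f,\psi_k^{(n)}\rangle\,a_k .$$
Since $\psi_n^{(n)}$ is the regular character, the term of degree $n$ is
$\dim f\cdot a_n$, where $\dim f=f(1)$.

\begin{lemma}\label{mult}
$W(f_1\circ f_2)=W(f_1)\,W(f_2)$.
\end{lemma}
{\it Proof.} By Frobenius reciprocity,
$\langle f_1\circ f_2,\psi_k^{(n)}\rangle$ is the inner product of
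$f_1\otimes f_2$ with the permutation character of $G_{n_1}\times G_{n_2}$ on
the $U$-orbits in $Y_k^{(n)}$. A map $(y_1,y_2):\F^k\to V_1\oplus V_2$ is
injective exactly when $y_1$ is injective on $K=\ker y_2$. The group $U$ keeps
$y_2$ and adds to $y_1$ the maps $uy_2$ with $u\in{\rm Hom}(V_2,V_1)$, that is,
all maps vanishing on $K$. So an orbit amounts to a subspace $K\subset\F^k$
together with injections $K\to V_1$ and $\F^k/K\to V_2$. The two factors of
$G_{n_1}\times G_{n_2}$ act on the two injections and do not change $K$. Hence
$$\langle f_1\circ f_2,\psi_k^{(n)}\rangle=\sum_i\qb{k}{i}
\langle f_1,\psi_i^{(n_1)}\rangle\,\langle f_2,\psi_{k-i}^{(n_2)}\rangle .$$
Multiply by $a_k$ and sum over $k$. $\Box$

\begin{lemma}\label{values}
$W((m)_e)=b_m$, and $W(\theta)=\dim\theta\cdot a_m$ for every $e$-free
character $\theta$ of $G_m$.
\end{lemma}
{\it Proof.} The first formula says that $G_m$ is transitive on $Y_k^{(m)}$.
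The second says that $\theta$ does not occur in $\psi_k^{(m)}$ for $k<m$. This
holds if $\theta\ne e$ is cuspidal: the stabilizer of the first $k$ basis
vectors contains the group $U$ of type $(m-1,1)$ if $m>1$ and equals $G_1$ if
$m=1$, so it fixes no nonzero vector of the representation. The property passes
to products by Lemma \ref{mult}, and then to their constituents because
multiplicities are nonnegative. $\Box$

\vspace{0.3cm}
{\large Remark.} Lemma \ref{mult} is a computation of Mackey type. It is akin
to the Leibniz rules for Bernstein--Zelevinsky derivatives (see \cite{Ze}) and
for Nagpal's shift functor \cite[Proposition 4.12]{Na}.

\sect{4 Multiplicities in $\psi_k^{(n)}$.}
Write $\mu\prec\lambda$ if $\lambda_{i+1}\le\mu_i\le\lambda_i$ for all $i$,
that is, if $\mu$ is obtained from $\lambda$ by removing a horizontal strip.

\begin{theorem}[Gnedin--Kerov]\label{main}
For $0\le k\le n$ we have
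$\psi_k^{(n)}=\sum_{|\lambda|\le n}c_k^{(n)}(\lambda)\,[\lambda]_n$, where
$$c_k^{(n)}(\lambda)=\qb{k}{n-|\lambda|}
\sum_{\substack{\mu\prec\lambda\\|\lambda|-|\mu|=n-k}}\dim\,(\mu)_e .$$
This integer is zero if $\lambda_1<n-k$ and positive otherwise.
\end{theorem}
{\it Proof.} By (\ref{st}) and the two lemmas,
\begin{equation}\label{det}
W_\lambda:=W((\lambda)_e)=\det(b_{\lambda_i-i+j})_{i,j=1}^{\ell}.
\end{equation}
Working from the top, subtract from each row the next one. The entry $(i,j)$
becomes $\sum_{\mu_i=\lambda_{i+1}}^{\lambda_i}a_{\mu_i-i+j}$; the last row
has this form already, with $\lambda_{\ell+1}=0$. By linearity in the rows,
$$W_\lambda=\sum_{\mu\prec\lambda}A_\mu,\qquad A_\mu:=\det(a_{\mu_i-i+j}).$$
Each $A_\mu$ is a constant times $z^{|\mu|}$. Comparing the terms of degree
$|\lambda|$ we find, for every diagram $\lambda$,
\begin{equation}\label{top}
A_\lambda=\dim\,(\lambda)_e\cdot a_{|\lambda|}.
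\end{equation}
Therefore
\begin{equation}\label{row}
a_{n-|\lambda|}W_\lambda
=\sum_{\mu\prec\lambda}\dim\,(\mu)_e\cdot a_{n-|\lambda|}\,a_{|\mu|}
=\sum_{k=0}^n c_k^{(n)}(\lambda)\,a_k .
\end{equation}
For $\chi$ as in (\ref{chi}) the lemmas give
$W(\chi)=\dim\theta\cdot a_{n-|\lambda|}W_\lambda$. So
$\langle\chi,\psi_k^{(n)}\rangle=c_k^{(n)}(\lambda)\dim\theta$, as claimed. The
last assertion holds because $|\lambda|-|\mu|$ takes precisely the values
$0,\ldots,\lambda_1$. $\Box$

\vspace{0.3cm}
Together with (\ref{sigma}), this decomposes every Thoma character.

\vspace{0.3cm}
{\large Example.} For $\lambda=(2,1)$,
$$W_\lambda=\begin{vmatrix}b_2&b_3\\ b_0&b_1\end{vmatrix}
=\begin{vmatrix}a_1+a_2&a_2+a_3\\ 1&1+a_1\end{vmatrix}
=a_1+(1+q)a_2+(q+q^2)a_3 .$$
Multiplication by $a_1$ gives the row $(2,1)$ of the table for $n=4$ in
\cite[Section 5]{GK}.

\vspace{0.3cm}
{\large Remark.} Subtracting adjacent rows is a classical device, familiar from
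Weyl's branching rule for $GL(m,{\mathbb C})$. In the language of \cite{Ma},
$W_\lambda$ is the formal specialization $s_\lambda(1,z,zq,zq^2,\ldots)$, whose
case $z=q$ appears, following Kirillov, in \cite[Lemma 18]{GK}. We do not use
this interpretation.

\sect{5 The character $\hat\tau_n^{(n)}$.}
A nonzero derangement character is {\it extreme} if it can be split into a sum
of two derangement characters only by taking multiples of itself. From now on
we assume that $G_n$ is not the trivial group. Then it has a cuspidal character
other than $e$ \cite{Gr}, so $[\emptyset]_n\neq0$.

By (\ref{psi}), $\psi_k^{(n)}$ is a polynomial of degree $k$ in $q^{r(g)}$.
Thus $\psi_0^{(n)},\ldots,\psi_n^{(n)}$ span the functions of $r(g)$. The last
assertion of Theorem \ref{main} shows that this system is triangular:

\begin{corollary}\label{tri}
If $\sum_{i\le k}x_i\psi_i^{(n)}$ is orthogonal to some character
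{\rm(\ref{chi})} with $\lambda_1=n-k$, then $x_k=0$.
\end{corollary}
Such a character exists for each $k\le n$. For $k<n$ one may take the unipotent
character $(n-k,1^k)_e$.

\begin{theorem}[Gnedin--Kerov]
The function
$$\hat\tau_n^{(n)}=\psi_n^{(n)}-\sum_{k=0}^{n-1}
\frac{(n-1)_q!}{k_q!}\,q^k\,\psi_k^{(n)}$$
equals $\sum_{|\lambda|<n}\qb{n-1}{|\lambda|}\dim\,(\lambda)_e\cdot[\lambda]_n$
and is an extreme derangement character. Its multiples are the only functions
of $r(g)$ orthogonal to all unipotent characters.
\end{theorem}
{\it Proof.} The definition can be rewritten as
$$\frac{\hat\tau_n^{(n)}}{(n-1)_q!}=\frac{\psi_n^{(n)}}{n_q!}
-\sum_{k=0}^n\frac{q^k\psi_k^{(n)}}{k_q!}.$$
The inner product of $\chi=(\lambda)_e\circ\theta$ with the right-hand side is
the coefficient of $z^n$ in $W(\chi)$ minus the value of $W(\chi)$ at $z=q$.
Since $q^s/s_q!=1/s_q!-1/(s-1)_q!$ for $s\ge1$, the sum $b_s(q)$ telescopes to
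$a_s(1)$. So (\ref{det}) gives $W_\lambda(q)=A_\lambda(1)$, and with
$m=n-|\lambda|$ we get
$$\langle\chi,\hat\tau_n^{(n)}\rangle
=(n-1)_q!\,(1-q^m)\,\frac{\dim\theta}{m_q!}\,
\frac{\dim\,(\lambda)_e}{|\lambda|_q!}
=\qb{n-1}{|\lambda|}\dim\,(\lambda)_e\,\dim\theta .$$
This is the stated expansion, and it has no unipotent constituent.

If a function of $r(g)$ is orthogonal to all unipotent characters, remove its
term $\psi_n^{(n)}$ by subtracting a multiple of $\hat\tau_n^{(n)}$. The other
terms vanish in turn by Corollary \ref{tri}. This applies in particular to any
two derangement characters with sum $\hat\tau_n^{(n)}$, which is therefore
extreme. $\Box$

\sect{6 The stable range.}
Working from the right, subtract from each column of (\ref{det}) the preceding
one. Then $W_\lambda$ becomes the determinant with rows
\begin{equation}\label{col}
v(\lambda_i-i+1),\quad 1\le i\le\ell,\qquad\text{where }
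v(s)=(b_s,a_{s+1},\ldots,a_{s+\ell-1}).
\end{equation}
Let $\bar\lambda=(\lambda_2,\lambda_3,\ldots)$, and for $d\le\lceil n/2\rceil$ put
$$\tau_d^{(n)}=\sum_{|\lambda|\le n,\ \lambda_1=n-d}
\qb{d}{|\bar\lambda|}\dim\,(\bar\lambda)_e\cdot[\lambda]_n .$$
These characters are nonzero, and no two have a constituent in common. For
$k\le n/2$ the next result is due to Gnedin and Kerov \cite[Section 9]{GK}.

\begin{theorem}
For $k\le\lceil n/2\rceil$ we have
$\psi_k^{(n)}=\sum_{d\le k}\qb{k}{d}\tau_d^{(n)}$, and $\tau_k^{(n)}$ is an
extreme derangement character.
\end{theorem}
{\it Proof.} Expand (\ref{col}) along the first column. The first term is
$b_{\lambda_1}A_{\bar\lambda}$. For $i\ge2$ the $i$th cofactor is homogeneous
in $z$ of degree $|\lambda|-\lambda_i+i-1>|\lambda|-\lambda_2$. Hence, in
degrees at most $n-\lambda_2$, the polynomial (\ref{row}) agrees with
$$a_{n-|\lambda|}A_{\bar\lambda}\,b_{\lambda_1}
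=\qb{d}{|\bar\lambda|}\dim\,(\bar\lambda)_e\sum_{k=d}^n\qb{k}{d}a_k,
\qquad d=n-\lambda_1 .$$
As $n-\lambda_2\ge\lceil n/2\rceil$, the formula follows. It is unitriangular,
so $\tau_k^{(n)}$ is a function of $r(g)$.

If $f$ and $\tau_k^{(n)}-f$ are derangement characters, all constituents of $f$
have $\lambda_1=n-k$. By Corollary \ref{tri}, $f$ is a combination of
$\psi_0^{(n)},\ldots,\psi_k^{(n)}$, hence of
$\tau_0^{(n)},\ldots,\tau_k^{(n)}$, and only the last of these can occur. $\Box$

\sect{7 The unipotent conjecture.}
Fix $n$, and for $|\lambda|\le n$ let
$c(\lambda)=(c_0^{(n)}(\lambda),\ldots,c_n^{(n)}(\lambda))$. The following
statement was conjectured in \cite[Section 7]{GK} on the strength of
computations for $n\le22$.

\begin{theorem}\label{conj}
Every row $c(\lambda)$ is a nonnegative linear combination of $c(\emptyset)$
and the rows $c(\nu)$ with $|\nu|=n$.
\end{theorem}
{\it Proof.} Let $0<|\lambda|<n$, and let $\lambda$ have exactly $p$ rows. Put
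$$\lambda^+=(\lambda_1,\ldots,\lambda_p,1),\qquad
\lambda^-=(\lambda_1,\ldots,\lambda_{p-1}).$$
We first show that $c(\lambda)$ is a combination of $c(\lambda^+)$ and
$c(\lambda^-)$ with positive coefficients.

Take $\ell=p+1$ in (\ref{col}). The three determinants share their first $p-1$
rows. Indicating only the last two rows, we have
$$W_{\lambda^+}=D(x,y),\qquad W_\lambda=D(x,t),\qquad W_{\lambda^-}=D(y,t),$$
where $x=v(\lambda_p-p+1)$, $y=v(1-p)$ and $t=v(-p)$. Let $L(u)$ be the
determinant of order $p$ formed by the shared rows and $u$, with the first
column erased. We have the Pl\"ucker relation
$$D(x,y)L(t)-D(x,t)L(y)+D(y,t)L(x)=0.$$
Indeed, it is trivial if the shared rows are dependent. Otherwise the left-hand
side is an alternating trilinear form on the two-dimensional quotient by their
span.

Now $L(x),L(y),L(t)$ are the determinants $A_\kappa$ for the diagrams
$\kappa=(\lambda_1+1,\ldots,\lambda_{p-1}+1,s)$ with $s=\lambda_p+1,\,1,\,0$
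respectively. Since $q>1$, each $a_m$ with $m\ge0$ is a positive multiple of
$(-z)^m$, and by (\ref{top}) each $A_\kappa$ is a positive multiple of
$(-z)^{|\kappa|}$. Thus
$$(-z)W_\lambda=\alpha\,W_{\lambda^+}+\beta\,(-z)^{\lambda_p+1}W_{\lambda^-},
\qquad\alpha,\beta>0 .$$
Multiplying by $(-z)^{n-|\lambda|-1}$ and using (\ref{row}) proves the claim.

The rows are nonzero and have nonnegative entries, so the cone they generate is
generated by those lying on its extreme rays. If $c(\lambda)$ lies on an
extreme ray and $0<|\lambda|<n$, the claim puts $c(\lambda^+)$ on the same ray.
Repeating this step we reach a diagram with $n$ boxes. $\Box$

\begin{corollary}
Fix a cuspidal character $\theta\neq e$ of $G_n$. A function of $r(g)$ is
positive definite if and only if its inner products with $\theta$ and with all
unipotent characters of $G_n$ are nonnegative.
\end{corollary}
{\it Proof.} By Theorem \ref{main}, the inner product of
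$\sum x_k\psi_k^{(n)}$ with an irreducible character (\ref{chi}) is a positive
multiple of $\sum x_kc_k^{(n)}(\lambda)$. Apply Theorem \ref{conj}. $\Box$

\begin{thebibliography}{99}
\bibitem{ES1} A. Ernst and K.-U. Schmidt, Intersection theorems for finite
general linear groups, arXiv:2205.08456.
\bibitem{ES2} A. Ernst and K.-U. Schmidt, Transitivity in finite general linear
groups, arXiv:2209.07927.
\bibitem{GK} A. Gnedin and S. Kerov, Derangement characters of the finite
general linear group, arXiv:math/0406614.
\bibitem{Gr} J. A. Green, The characters of the finite general linear groups,
{\it Trans. Amer. Math. Soc.} {\bf 80} (1955), 402--447.
\bibitem{GH} S. Gurevich and R. Howe, Harmonic analysis on $GL(n)$ over finite
fields, arXiv:2105.12369.
\bibitem{Ma} I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.
\bibitem{Na} R. Nagpal, VI modules in non-describing characteristic, Part I,
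arXiv:1709.07591.
\bibitem{Sk} H.-L. Skudlarek, Die unzerlegbaren Charaktere einiger diskreter
Gruppen, {\it Math. Ann.} {\bf 223} (1976), 213--231.
\bibitem{St} R. Steinberg, A geometric approach to the representations of the
full linear group over a Galois field, {\it Trans. Amer. Math. Soc.} {\bf 71}
(1951), 274--282.
\bibitem{Ze} A. V. Zelevinsky, {\it Representations of Finite Classical Groups:
A Hopf Algebra Approach}, Lecture Notes in Math. 869, Springer, 1981.
\end{thebibliography}

\end{document}
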